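# WILD PRINCIPAL HOMOGENEOUS SPACES AND SERRE'S PROBLEM IN POSITIVE CHARACTERISTIC

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every positive characteristic we determine the linear algebraic groups $G$ and the integers $n$ for which all $G$-torsors over affine $n$-space are trivial. We also determine the simple adjoint groups that have an anisotropic torsor over some affine space.

We fix an algebraically closed field $k$ of characteristic $p>0$. *Varieties are integral, linear algebraic groups are smooth, and both are defined over $k$* unless another base is named.

By the theorem of Quillen and Suslin, every principal homogeneous space (torsor) under $\mathbf{GL}_m$ over affine space $\mathbb A^n$ is trivial. Serre's problem for a linear algebraic group $G$ asks whether the same holds for $G$. Over an algebraically closed field of characteristic zero the answer is always yes, by the work of Raghunathan and Ramanathan ([Rgn1], [RR], [Rgn2]). Their method extends to characteristic $p$ only under restrictions on $G$, and some restriction is necessary. Artin–Schreier coverings are nontrivial $\mathbb Z/p$-torsors over $\mathbb A^1$, and the Weyl algebra gives a nontrivial $\mathbf{PGL}_p$-torsor over $\mathbb A^2$. Our purpose is to answer the question for every $G$, $p$ and $n$.

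Let $\pi_0(G)$ be the group of components of $G$. Let $\Phi$ be the root system of the reductive quotient of $G^\circ$, and $Y$ the cocharacter lattice of a maximal torus. Write $\pi_1(G)$ for the torsion subgroup of $Y/\mathbb Z\Phi^\vee$. The *torsion primes* of $\Phi$ are those of its irreducible components:

- none for types $A$ and $C$;
- $2$ for $B_\ell$ ($\ell\ge3$), $D_\ell$ ($\ell\geq 4$) and $G_2$;
- $2,3$ for $F_4,E_6,E_7$;
- $2,3,5$ for $E_8$.

Define $n(G)$ by the first of the following lines that applies:
$$
n(G)=\begin{cases}1&\text{if } p \text{ divides } |\pi_0(G)|,\\ 2&\text{if } p \text{ divides } |\pi_1(G)|,\\ 3&\text{if } p \text{ is a torsion prime of }\Phi,\\ \infty&\text{otherwise.}\end{cases}
$$
A torsor over a field under a semisimple $k$-group is called *anisotropic* if it has no reduction to a proper parabolic subgroup.

**Theorem 1.** *Let $G$ be a linear algebraic group. All $G$-torsors over $\mathbb A^n$ are trivial if and only if $n<n(G)$. More precisely:*

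(i) *If $n<n(G)$, every $G$-torsor over $\mathbb A^n$ is trivial.*

(ii) *Every affine variety $X$ of dimension at least $n(G)$ carries $\operatorname{card}(k)$ torsors under $G$ whose generic fibres are nontrivial and pairwise non-isomorphic.*

(iii) *Let $G$ be simple of adjoint type and of rank $\ell$. Some affine space carries a $G$-torsor with anisotropic generic fibre if and only if one of the following holds:*

- *$G$ has type $A_{q-1}$, with $q$ a power of $p$;*
- *$p=2$ and $G$ has type $B_\ell$, $C_\ell$, $D_\ell$ ($\ell\ge4$), $G_2$, $F_4$, $E_7$ or $E_8$;*
- *$p=3$ and $G$ has type $F_4$, $E_6$ or $E_8$;*
- *$p=5$ and $G$ has type $E_8$.*

*In these cases such a torsor exists over every affine variety of dimension greater than $\ell$.*

The torsors in (ii) and (iii) are induced from commutative groups $\mu_p^r\times P$, with $P$ a finite $p$-group. They are first defined only away from a divisor. We choose the $P$-covering so that it splits along this divisor. Near the divisor the torsor then comes from a torus, and can be pasted to the trivial one. The covering is totally ramified at infinity, so a reduction of the torsor to a parabolic subgroup forces $\mu_p^r\times P$ into a conjugate of that subgroup. What remains is a question about root systems.

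We prove (i) first. The construction and the fixed point argument are Propositions 8 and 9, and the subgroups are found in Propositions 12 and 13. At the end we write down one of the new torsors by hand.

## 2 Remarks.

(i) Part (i) is obtained by assembling known theorems, which are listed in Proposition 4. The main new results are (ii) and (iii). Part (ii) shows that the resulting range is exact for every $G$.

For the Weyl algebra and the Brauer group of $\mathbb A^2$ see [KOS]. Torsors reflecting the torsion primes have been studied over fields, and over the affine line over an imperfect field; see [Gll] and [GQ]. Here they are needed over the whole of affine space, in the least possible dimension, and for all $G$. We know of no earlier result of this kind.

(ii) Two ideas are borrowed. The subgroups of Proposition 12 are the characteristic $p$ counterparts of the non-toral elementary abelian subgroups studied by Borel and by Steinberg, and Lemma 11 is essentially in [Stb2]. Inducing torsors from such subgroups and testing them by fixed points goes back to Reichstein–Youssin and Kollár–Szabó [RY]; compare also the loop torsors of [GP].

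(iii) Part (iii) is a counterpart, for simple groups, of Abhyankar's question of which finite groups are Galois groups of unramified coverings of the affine line. Anisotropic torsors over fields are considered in [Ofk], and their analogues at a prime $p$ in [DCG]. For the pairs $(G_2,2)$, $(F_4,3)$ and $(E_8,5)$ our anisotropic torsors exist already over $\mathbb A^3$, which is optimal by (i).

## 3 Notation and conventions.

Torsors are taken for the flat topology. If $\rho:A\to G$ is a homomorphism and $\mathcal F$ is an $A$-torsor, $\rho_*\mathcal F$ is the induced $G$-torsor. Reductions of a $G$-torsor $\mathcal E$ to a subgroup $H$ correspond to sections of $\mathcal E/H$.

We write $\bar G$ for the quotient of $G$ by the unipotent radical of $G^\circ$. A Borel subgroup of $G$ means one of $G^\circ$. We fix a maximal torus $T$ of $G$ and identify it with its image in $\bar G$. Its character lattice is $\Lambda$, and $W=W(\Phi)$ is the Weyl group. Simple roots are numbered as in [Bbk]. For $t=(t_1,\dots,t_r)\in Y^r$ set
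$$\Phi_t=\{\alpha\in\Phi:\langle\alpha,t_i\rangle\in p\mathbb Z\text{ for all }i\}.$$
These are the roots that are trivial on the image of the homomorphism $\mu_p^r\to T$ defined by $t$.

Let $H$ be connected reductive and $\mu$ a subgroup scheme of a maximal torus. The identity component of the centralizer of $\mu$ is smooth and reductive, with Lie algebra $\operatorname{Lie}(H)^\mu$ ([CGP] A.8.10 and A.8.12). Its roots are therefore those trivial on $\mu$.

**Example.** In $\mathbf{PGL}_p$ the matrices $\operatorname{diag}(1,z,\dots,z^{p-1})$, $z\in\mu_p$, commute with the cyclic permutation matrix. This gives a subgroup $\mu_p\times\mathbb Z/p$. The equations $u^p=y$ and $\theta^p-\theta=xy$ define a torsor under it over $k[x,y,y^{-1}]$. The induced Azumaya algebra is the cyclic algebra with $u\theta u^{-1}=\theta+1$. It extends across $y=0$: the element $\xi=\theta u^{-1}$ satisfies $\xi^p=x$ and $[u,\xi]=1$, so $u$ and $\xi$ generate the Weyl algebra. Proposition 8 performs this extension for an arbitrary group.

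We shall use the following published results.

**Proposition 4.** *Let $H$ be a semisimple $k$-group and $F$ a field containing $k$, with separable closure $F_s$.*

(a) *Every class in $H^1(F,H)$ comes from a maximal $F$-torus of $H_F$.*

(b) *An $H$-torsor over $\mathbb A^1_F$ that becomes trivial over $\mathbb A^1_{F_s}$ is pulled back from $F$.*

(c) *A generically trivial $H$-torsor over $\mathbb A^n$ is trivial.*

(d) *If $H$ is simply connected, then $H^1(k(x_1,x_2),H)=1$.*

*Proof.* Part (a) is [Stb1] 11.1, extended to imperfect fields in [BS] 8.6. Part (b) is the main theorem of [RR]; see also [Gll]. In (c) the torsor is Zariski locally trivial by [CTO], hence trivial by Raghunathan's theorem [Rgn2], in the form given in [AHW] Theorem 3.3.7. Part (d) is proved in every characteristic in [dJHS]. ∎

The next lemma belongs to Steinberg and Serre (see [Srr] §4). We prove the version that we need.

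**Lemma 5.** *Let $H$ be simply connected semisimple and $F\supset k$ a field. Then $H^1(F,H)=1$ in each of the following cases.*

(a) *$F$ is a $C_1$ field.*

(b) *$p$ is not a torsion prime of the root system of $H$, and $\operatorname{cd}_l(F)\le1$ for all primes $l\ne p$.*

*Proof.* Tori have trivial $H^1$ over a $C_1$ field, so (a) follows from Proposition 4(a).

For (b) we may take $H$ almost simple. The assertion is clear for $\mathbf{SL}_m$ and $\mathbf{Sp}_{2m}$. For $G_2$ we have $p\neq2$ and $\operatorname{cd}_2(F)\le1$, so quaternion algebras, and hence octonion algebras, are split over $F$.

In the other cases we show that $H^1(F,S)=0$ for each maximal $F$-torus $S$ of $H_F$. This group has finite exponent. For $l\ne p$ its quotient by $l$ embeds in $H^2(F,S[l])=0$. Hence it is $p$-primary.

The Galois group acts on the cocharacter lattice $Y$ of $S$ through $W$. By restriction, corestriction and Hilbert's Theorem 90, it suffices to show that $Y\otimes\mathbb Z_{(p)}$ is a direct summand of a permutation module for a Sylow $p$-subgroup of $W$. There is nothing to prove if $p\nmid|W|$. In types $B_\ell$ and $D_\ell$ the prime $p$ is odd, a Sylow subgroup lies in $S_\ell$, and the module is $\mathbb Z_{(p)}^\ell$.

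There remain $(E_6,5)$, $(E_7,5)$, $(E_7,7)$ and $(E_8,7)$. Use the subsystems $A_5\times A_1\subset E_6$, $A_7\subset E_7$ and $A_8\subset E_8$. Their lattices have index $2$, $2$ and $3$, and their Weyl groups contain the Sylow subgroups in question. Finally, the lattice $A_{m-1}$ becomes a direct summand of $\mathbb Z_{(p)}^m$ when $p\nmid m$. ∎

**Proposition 6.** *Let $H$ be simply connected semisimple and $\mathcal E$ an $H$-torsor over $\mathbb A^n$.*

(a) *$\mathcal E$ becomes trivial over a finite purely inseparable extension of $k(x_1,\dots,x_n)$.*

(b) *If $n\le2$, or if $p$ is not a torsion prime of the root system of $H$, then $\mathcal E$ is trivial.*

*Proof.* We argue by induction on $n$, the case $n=0$ being clear. In (a) let $F$ be the perfect closure of $k(x_1,\dots,x_{n-1})$. In (b), when $p$ is not a torsion prime, let $F=k(x_1,\dots,x_{n-1})$.

In the first case $F_s(x_n)$ is $C_1$ by Tsen's theorem. In the second it has the same absolute Galois group as the $C_1$ field $\bar F(x_n)$. By Lemma 5, $\mathcal E$ is trivial over $F_s(x_n)$.

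Let $B$ be a Borel subgroup of $H$. A generic section of $\mathcal E/B$ extends over $\mathbb A^1_{F_s}$ by properness, and $B$-torsors over this line are trivial. So $\mathcal E$ is trivial over $\mathbb A^1_{F_s}$. By Proposition 4(b), its restriction to $\mathbb A^1_F$ is the pullback of its fibre at $x_n=0$. That fibre is trivial by induction.

This proves (a). With Proposition 4(c) it also proves (b) when $p$ is not a torsion prime. The case $n=2$ of (b) follows from Proposition 4(d) and (c), and it implies the case $n=1$. ∎

*Proof of Theorem 1(i).* Let $1\le n<n(G)$ and let $\mathcal E$ be a $G$-torsor over $\mathbb A^n$. The order of $\pi_0(G)$ is prime to $p$, and $\mathbb A^n$ has no nontrivial connected Galois covering of degree prime to $p$. So $\mathcal E$ reduces to $G^\circ$.

Torsors under a connected unipotent group or a torus are trivial over $\mathbb A^n$. We may therefore divide by the unipotent radical and then pass to the derived group. Thus we may assume $G$ semisimple.

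The kernel of its simply connected covering is a product of groups $\mu_m$, with $m$ dividing $|\pi_1(G)|$. We have $H^2(\mathbb A^n,\mu_m)=0$ if $p\nmid m$. The same holds for all $m$ if $n=1$, since the Picard and Brauer groups of $\mathbb A^1$ vanish. Hence $\mathcal E$ lifts to the simply connected covering, and Proposition 6(b) applies. ∎

We now prepare the construction of nontrivial torsors.

**Lemma 7.** *Let $X$ be an affine variety of dimension $d>r\geq 0$, with function field $K$. There are nonzero $x,y_1,\dots,y_r\in k[X]$ and a valuation $v$ of $K/k$, with residue field $k$ and value group $\Gamma$, having the following property. For $a=xy_1\cdots y_r$ we have $v(a)<0$, and $v(a),v(y_1),\dots,v(y_r)$ are linearly independent in $\Gamma/p\Gamma$.*

*Proof.* Choose a transcendence basis $f,f_2,\dots,f_d$ of $K$ with $f\in k[X]$. Take the lexicographic monomial valuation for which the values of $f^{-1},f_2,\dots,f_d$ are the standard basis of $\mathbb Z^d$, and extend it to $K$. The residue field is $k$. The group $\Gamma$ contains $\mathbb Z^d$ with finite index, so it is free of rank $d$.

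The values of the nonzero elements of $k[X]$ generate $\Gamma$. Hence there are $y_0,\dots,y_r\in k[X]$ whose values are independent modulo $p\Gamma$. Take $x=y_0f^{pN}$ with $N$ large. ∎

Let $P=\prod_{j=1}^s\mathbb Z/p^{m_j}$, with all $m_j\geq1$. Let $\lambda=(\lambda_1,\dots,\lambda_s)\in k^s$ have entries linearly independent over $\mathbb F_p$. Consider the equations
$$\operatorname{Frob}(z_j)-z_j=(\lambda_j\tau,0,\dots,0)$$
in Witt vectors $z_j$ of length $m_j$. They define an étale $P$-torsor $Z_\lambda\to\mathbb A^1=\operatorname{Spec}k[\tau]$, which has the point $z=0$ above $\tau=0$.

Each quotient of degree $p$ has an equation $z^p-z=c\tau$ with $c\ne0$, and so is ramified at infinity. The inertia group at infinity therefore lies in no subgroup of index $p$, and so equals $P$. Thus *$Z_\lambda$ is connected and totally ramified at infinity.*

Fix the data of Lemma 7, and view $a$ as a morphism $X\to\mathbb A^1$. Let $U\subset X$ be the open set where $y_1\cdots y_r\neq0$, and put $A=\mu_p^r\times P$. The Kummer equations $u_i^p=y_i$, together with $a^*Z_\lambda$, define an $A$-torsor $\mathcal F_\lambda$ over $U$.

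**Proposition 8.** *Let $\rho:A\to G$ be a homomorphism with $\rho(\mu_p^r)\subset T$.*

(a) *The torsor $\rho_*\mathcal F_\lambda$ is trivial over every $U$-scheme over which $a^*Z_\lambda$ is trivial.*

(b) *It extends to a $G$-torsor $\mathcal E_\lambda$ over $X$.*

*Proof.* (a) Over such a scheme the torsor is induced from the Kummer torsor through $\mu_p^r\to T\to G$. The line bundle attached to a character of $\mu_p^r$ is trivialized by a monomial in the $u_i$. So the intermediate $T$-torsor is trivial.

(b) Remove from $Z_\lambda$ all points above $\tau=0$ except $z=0$. Let $V\to X$ be the pullback of the remaining open set along $a$. This morphism is étale, and it is an isomorphism above the subscheme $a=0$. That subscheme contains $X\setminus U$, because $y_1\cdots y_r$ divides $a$.

Thus $U$ and $V$ form an elementary Nisnevich covering of $X$. For such a covering, a torsor over $U$ and a torsor over $V$ can be glued along any isomorphism over $U\times_XV$. Now $a^*Z_\lambda$ has a tautological section over $V$. By (a) we can glue $\rho_*\mathcal F_\lambda$ to the trivial torsor over $V$. ∎

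**Proposition 9.** *Keep the notation of Proposition 8. Let $H\subset G$ be a smooth subgroup with $G/H$ complete. Assume that the subgroup scheme $\rho(A)$ lies in no conjugate of $H$.*

(a) *The generic fibre of $\mathcal E_\lambda$ has no reduction to $H$.*

(b) *If the $2s$ entries of $\lambda$ and $\lambda'$ are linearly independent over $\mathbb F_p$, the generic fibres of $\mathcal E_\lambda$ and $\mathcal E_{\lambda'}$ are not isomorphic.*

*Proof.* In (a) put $Z=Z_\lambda$. In (b) put $Z=Z_{(\lambda,\lambda')}=Z_\lambda\times_{\mathbb A^1}Z_{\lambda'}$. Let $q$ be the degree of $Z$ over $\mathbb A^1$, and let $L=K\otimes_{k(a)}k(Z)$.

*Step 1: the valuation on $L$.* Since $v(a)<0$, the valuation $v$ induces the place at infinity of $k(a)$. Extend $v$ to an algebraic closure of $K$. A uniformizer of $Z$ at infinity then has value $-v(a)/q$. This element has order $q$ modulo $\Gamma$, because $v(a)\notin p\Gamma$. Hence $L$ is a field, with value group
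$$\Gamma_L=\Gamma+\mathbb Z\,v(a)/q.$$

The $v(y_i)$ remain independent modulo $p\Gamma_L$. Indeed, suppose that $\sum m_iv(y_i)=p\gamma+pj\,v(a)/q$ with $\gamma\in\Gamma$ and $j\in\mathbb Z$. Then $q$ divides $pj$, and Lemma 7 shows that $p$ divides every $m_i$.

*Step 2: a fixed closed point.* Put
$$M=L[u_1,\dots,u_r]/(u_i^p-y_i)=\bigoplus_{0\le m_i<p}L\,u^m.$$
By Step 1, the values $\sum m_iv(y_i)/p$ of the monomials $u^m$ lie in distinct classes modulo $\Gamma_L$. So $M$ is a field whose ramification index over $K$ is $[M:K]$. It follows that $v$ has only one extension to $M$, and that
$$v\Big(\sum c_mu^m\Big)=\min_m v(c_mu^m).$$

Let $K_1=K$ in case (a). In case (b) let $K_1=K\otimes_{k(a)}k(Z_{\lambda'})\subset L$. In both cases $\operatorname{Spec}M$ is the $A$-torsor $\mathcal F_\lambda$ over $K_1$, and $\mu_p^r$ acts through the displayed grading.

The valuation ring $\mathcal O$ of $M$ is graded and $P$-stable, so $A$ acts on $\operatorname{Spec}\mathcal O$. Homogeneous elements of $\mathcal O$ of nonzero degree lie in the maximal ideal, since their values are not in $\Gamma_L$. Also, $P$ acts trivially on the residue field $k$. Therefore the closed point of $\operatorname{Spec}\mathcal O$ is fixed by the group scheme $A$.

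*Step 3: specialization.* A reduction of $\mathcal E_\lambda$ to $H$ over $K_1$ gives an $A$-equivariant morphism $\operatorname{Spec}M\to G/H$. It extends to $\operatorname{Spec}\mathcal O$ by completeness. The extension is equivariant, because $G/H$ is separated and $k[A]\otimes\mathcal O\to k[A]\otimes M$ is injective. The closed point then maps to a $k$-point of $G/H$ fixed by $A$, contrary to the hypothesis.

So $\mathcal E_\lambda$ has no reduction to $H$ over $K_1$. This is (a). In case (b), $\mathcal E_{\lambda'}$ is trivial over $K_1$ by Proposition 8(a), so it cannot be isomorphic to $\mathcal E_\lambda$ over $K$. ∎

It remains to find suitable homomorphisms $\rho$.

**Lemma 10.** *Let $H$ be connected reductive with maximal torus $T$. Let $\mu\subset T$ be a subgroup scheme and $C$ the identity component of its centralizer. If a parabolic subgroup $Q$ contains $\mu$, then some $C(k)$-conjugate of $Q$ contains $T$.*

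*Proof.* The tangent space of the fixed scheme $(H/Q)^\mu$ at $Q$ is $(\operatorname{Lie}H/\operatorname{Lie}Q)^\mu$. Since $\mu$ is linearly reductive, $\operatorname{Lie}C=(\operatorname{Lie}H)^\mu$ maps onto it. So the $C$-orbit of $Q$ is open in the fixed scheme.

The same applies to every other $k$-point of the fixed scheme. The orbit is therefore also closed, hence complete. By Borel's fixed point theorem it contains a point fixed by $T$. ∎

**Lemma 11.** *Let $(\Lambda,\Phi,Y,\Phi^\vee)$ be a reduced root datum.*

(a) *If $Y/\mathbb Z\Phi^\vee$ has $p$-torsion, there are $t\in Y$ and $w\in W$ of order $p$ such that $wt\equiv t\pmod{pY}$ and $w\notin W(\Phi_t)$.*

(b) *If $p$ is a torsion prime of $\Phi$, there is $t\in Y$ such that $Y/\mathbb Z\Phi_t^\vee$ has $p$-torsion.*

*Proof.* (a) Put $Y_0=Y\cap\mathbb R\Phi^\vee$. The group $Y_0\rtimes W$ permutes the alcoves in $\mathbb R\Phi^\vee$. Its normal subgroup $W_{\rm aff}=\mathbb Z\Phi^\vee\rtimes W$ permutes them simply transitively. The stabilizer of an alcove is thus a complement to $W_{\rm aff}$, isomorphic to $Y_0/\mathbb Z\Phi^\vee$. It contains an element $\omega$ of order $p$.

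Let $w$ be the linear part of $\omega$; it also has order $p$. Put $t=\sum_{i=0}^{p-1}\omega^i(0)\in Y_0$. Then $\omega$ fixes $t/p$, which gives $wt\equiv t\pmod{pY}$.

For $\alpha\in\Phi_t$, the reflection $s_\alpha$ is the linear part of an element of $W_{\rm aff}$ fixing $t/p$. If $w$ belonged to $W(\Phi_t)$, the same would hold for $w$. That element of $W_{\rm aff}$ would then equal $\omega$, which is impossible.

(b) In an irreducible component having $p$ as a torsion prime, choose the simple root $\alpha_i$ as follows.

| | $B_\ell$ | $D_\ell$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|
| $p=2$ | 2 | 2 | 2 | 1 | 2 | 1 | 8 |
| $p=3$ | | | | 2 | 4 | 3 | 2 |
| $p=5$ | | | | | | | 5 |

The tables of [Bbk] show three things: $\alpha_i$ is long, its coefficient in the highest root is $p$, and the fundamental coweight $t=\omega_i^\vee$ lies in $\mathbb Z\Phi^\vee$.

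The system $\Phi_t$ contains that highest root and all simple roots other than $\alpha_i$. So $\mathbb Z\Phi_t^\vee$ has finite index in $\mathbb Z\Phi^\vee$. Since $\alpha_i$ is long, the coefficient of $\alpha_i^\vee$ in a coroot $\alpha^\vee$ is an integer multiple of $\langle\alpha,t\rangle$. It is therefore divisible by $p$ for all $\alpha\in\Phi_t$, and so is the index. ∎

**Proposition 12.** *Suppose that $r=n(G)-1$ is finite. There are a cyclic $p$-group $P$ and a homomorphism $\rho:\mu_p^r\times P\to G$, with $\rho(\mu_p^r)\subset T$, whose image lies in no Borel subgroup.*

*Proof.* Suppose $r=0$. Lift an element of order $p$ of $\pi_0(G)$ to $G(k)$, and let $\sigma$ be the unipotent part of the lift. Then $\sigma$ has $p$-power order and $\sigma\notin G^\circ$. Take $P=\langle\sigma\rangle$.

For $r=1$ and $r=2$ we first find $t\in Y^r$ and $w\in W$ of order $p$ such that $w$ fixes each $t_i$ modulo $pY$ and $w\notin W(\Phi_t)$. For $r=1$ this is Lemma 11(a). For $r=2$ take $t_1$ from Lemma 11(b), and apply Lemma 11(a) to $(\Lambda,\Phi_{t_1},Y,\Phi_{t_1}^\vee)$. This gives $t_2$ and $w\in W(\Phi_{t_1})$. The element $w$ fixes $t_1$ modulo $pY$ because each reflection of $\Phi_{t_1}$ does.

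Let $\mu\subset T$ be the image of the homomorphism $\mu_p^r\to T$ defined by $t$. Lift $w$ to the normalizer of $T$ in $G^\circ$, and let $\sigma$ be the unipotent part of the lift. Then $\sigma$ has $p$-power order, still represents $w$, and centralizes $\mu$. With $P=\langle\sigma\rangle$ this defines $\rho$.

To test for containment in a Borel subgroup we may replace $G$ by $\bar G^\circ$. Let $C$ be the identity component of the centralizer of $\mu$. Its Weyl group is $W(\Phi_t)$, so $\sigma\notin C$.

Suppose that a Borel subgroup $B$ contains $\mu$ and $\sigma$. By Lemma 10, after conjugating $B$ and $\sigma$ by an element of $C(k)$, we may assume $T\subset B$. The unipotent element $\sigma$ is then uniquely a product of elements of the positive root groups, taken in a fixed order. Since it centralizes $\mu$, only roots of $\Phi_t$ occur. Hence $\sigma\in C$, a contradiction. ∎

*Proof of Theorem 1(ii).* Take $\rho$ as in Proposition 12, and let $H$ be a Borel subgroup. Since $\dim X>r$, Lemma 7 and Proposition 8 give torsors $\mathcal E_\lambda$ over $X$ for $\lambda\in k^\times$. Let $\lambda$ run through representatives of $k^\times/\mathbb F_p^\times$. By Proposition 9, the generic fibres are nontrivial and pairwise non-isomorphic. ∎

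Part (iii) requires subgroups that avoid all proper parabolic subgroups.

**Proposition 13.** *Let $G$ be simple adjoint of rank $\ell$, and suppose that $(G,p)$ is listed in Theorem 1(iii). There are an integer $r\le\ell$, an abelian $p$-group $P$ and a subgroup $\mu_p^r\times P\subset G$, with $\mu_p^r\subset T$, that lies in no proper parabolic subgroup.*

*Proof.* Here $\Lambda=\mathbb Z\Phi$. Suppose that we have an abelian $p$-subgroup $P\subset W$ such that

(1) $P$ fixes no nonzero vector of $\Lambda$;

(2) no root lies in $\Lambda'=p\Lambda+\sum_{w\in P}(1-w)\Lambda$.

Let $\mu\simeq\mu_p^r$ be the subgroup of $T$ with character group $\Lambda/\Lambda'$. The group $T(k)$ is uniquely $p$-divisible, so $H^2(P,T(k))=0$ and $P$ lifts to the normalizer of $T$. The lift centralizes $\mu$.

By (2), the connected centralizer of $\mu$ is $T$. By Lemma 10, a parabolic subgroup $Q$ containing $\mu\times P$ contains $T$. Then $P$ lies in the Weyl group of the Levi subgroup of $Q$ containing $T$, and (1) forces $Q=G$. So it is enough to find $P$.

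*Type $A_{q-1}$.* Index the coordinates by the additive group $P$ of $\mathbb F_q$, and let $P$ act by translation. Condition (1) is clear. The homomorphism $\Lambda\to P$ given by $\sum n_ge_g\mapsto\sum n_gg$ kills $\Lambda'$. It sends the root $e_g-e_h$ to $g-h\ne0$, so (2) holds.

*Type $D_\ell$, $p=2$.* Take for $P$ the group of even sign changes. Condition (1) is clear, and (2) holds because $\Lambda'\subset2\mathbb Z^\ell$.

*The other cases.* The group $W$ contains an element $w$ of order $p$ without nonzero fixed vectors. For $p=2$ take $w=-1$. For $p=3$ take a Coxeter element of $A_2^2\subset F_4$, $A_2^3\subset E_6$ or $A_2^4\subset E_8$. For $p=5$ take one of $A_4^2\subset E_8$. Let $P=\langle w\rangle$.

Since $1+w+\dots+w^{p-1}=0$, we have $\Lambda'=(1-w)\Lambda$. The eigenvalues of $w$ are primitive $p$-th roots of unity, so
$$|(1-w)\beta|^2\ge4\sin^2(\pi/p)\,|\beta|^2\qquad(\beta\in\Lambda).$$
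The shortest nonzero vectors of $\Lambda$ have the length of a short root. For $p=2,3,5$ the factor $4\sin^2(\pi/p)$ is $4$, $3$ and $(5-\sqrt5)/2>1$. The ratio of the squared lengths of two roots is at most $3$, $2$ and $1$ in the respective cases. So $\Lambda'$ contains no root. ∎

**Remark.** In the last case $|\Lambda/\Lambda'|=\det(1-w)=p^{\ell/(p-1)}$. Thus $r=2$ for $(G_2,2)$, $(F_4,3)$ and $(E_8,5)$, which gives the torsors over $\mathbb A^3$ announced in Remark 2(iii).

Two pairs missing from the list need a separate argument. It rests on classical geometry of the Albert algebra (see [GPR], and [PR] for the cubic curves).

**Lemma 14.** *Let $H$ be simply connected, of type $E_6$ with $p=2$ or of type $E_7$ with $p=3$. Let $\mathcal Q$ be the set of standard maximal parabolic subgroups attached to minuscule weights. Let $F\supset k$ be a field and $F'/F$ a purely inseparable extension of degree $p$. If an $H$-torsor $\mathcal E$ over $F$ reduces to a member of $\mathcal Q$ over $F'$, then it reduces to a member of $\mathcal Q$ over $F$.*

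*Proof.* The group $H$ and the members of $\mathcal Q$ are defined over $\mathbb Z$. Let $R$ be a complete discrete valuation ring of characteristic zero with residue field $F$. The torsor lifts to $R$ ([SGA3] XXIV 8.1). Write $F'=F(c^{1/p})$, lift $c$ to $\tilde c\in R$, and put $R'=R[u]/(u^p-\tilde c)$. This is a complete discrete valuation ring with residue field $F'$.

An $F'$-point of $\mathcal E/Q$ lifts to $R'$ by smoothness. A point over the fraction field of $R$ specializes to $F$ by properness. So it suffices to prove the assertion for an arbitrary extension $F'/F$ of degree $p$ of fields of characteristic zero.

Suppose then that $V=\mathcal E/Q$ has an $F'$-point. Then $V_{F'}$ contains an affine space as a dense open subset. So the $F$-points of its Weil restriction are dense, and over $\bar F$ this Weil restriction is $V^p$. We obtain a Galois stable set of $p$ points of $V(\bar F)$ in general position.

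In type $E_6$, the two varieties $H/Q$ are the Cayley plane and its dual. Two general points are joined by a unique line. This line is Galois stable, so it is an $F$-point of the twisted dual plane.

In type $E_7$, let $J$ be the Albert algebra over $\bar F$. Then $V_{\bar F}$ is the closure of
$$\{[1:z:z^\#:N(z)]:z\in J\}\subset\mathbb P(\bar F\oplus J\oplus J\oplus\bar F).$$
A general pair of points can be moved to $(0,\infty)$. The stabilizer of this pair acts on $J$ as the structure group, which is transitive on invertible elements. So a general triple can be moved to $(0,\infty,1)$, whose connected stabilizer is $\operatorname{Aut}(J)$.

The fixed locus of $\operatorname{Aut}(J)$ in $V_{\bar F}$ is the closure of $\{z\in\bar F\cdot1\}$, a twisted cubic through the three points. Being canonically attached to the triple, this curve is defined over $F$. It has genus zero and an $F$-rational divisor of degree $3$, so it has an $F$-point. ∎

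*End of the proof of Theorem 1.* Suppose that $(G,p)$ is listed in (iii), and let $X$ be an affine variety of dimension greater than $\ell$. Apply Proposition 8 to the subgroup of Proposition 13. By Proposition 9(a), the resulting torsor over $X$ has anisotropic generic fibre.

Conversely, suppose that $(G,p)$ is not listed, and let $\mathcal E$ be a $G$-torsor over $\mathbb A^n$.

If $G=\mathbf{PGL}_m$, then $m$ is not a power of $p$. The Brauer group of $\mathbb A^n$ is $p$-primary, so the central simple algebra given by the generic fibre has $p$-power index. It is therefore not a division algebra, and the generic fibre is not anisotropic.

For the other types $n(G)=\infty$, and $\mathcal E$ is trivial by (i), unless $(G,p)$ is $(E_6,2)$ or $(E_7,3)$. In these two cases $|\pi_1(G)|$ is prime to $p$, so $\mathcal E$ lifts to the simply connected covering. By Proposition 6(a), the lift becomes trivial over a finite purely inseparable extension of the function field. Such an extension is a tower of extensions of degree $p$. Repeated use of Lemma 14 shows that the generic fibre reduces to a proper parabolic subgroup. ∎

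## 15 An explicit example

Take $p=2$ and $G$ of type $G_2$, so that $n(G)=3$ and $G$-torsors are octonion algebras. By Theorem 1(i), every octonion algebra over $k[x,y]$ is split. We exhibit one over $R=k[x,y,z]$ that has no zero divisors.

Let $S=R[\theta]$ with $\theta^2+\theta=xyz$. This is a quadratic étale algebra, with conjugation $\bar\theta=\theta+1$. For $g\in\{y,z,yz\}$ put $I_g=R+R\,\theta/g$. These are fractional ideals of $S$, and
$$I_g\bar I_g=g^{-1}S,\qquad I_yI_z=I_{yz}.$$
Hence the diagonal hermitian form $\langle y,z,yz\rangle$ on $M=I_y\oplus I_z\oplus\bar I_{yz}$ is nonsingular and has trivial determinant.

The construction of octonion algebras from ternary hermitian spaces ([GPR] §21) makes $S\oplus M$ an octonion algebra over $R$. Write $[b,c]$ for the binary form $b\xi^2+\xi\eta+c\eta^2$. The norm of the algebra is
$$[1,xyz]\perp[x,yz]\perp[y,xz]\perp[z,xy].$$

This form is anisotropic. To see it, fix a monomial order. In each summand $bc=xyz$. So if $(\xi,\eta)\ne(0,0)$, the leading monomial of $b\xi^2+\xi\eta+c\eta^2$ is that of $b\xi^2$ or of $c\eta^2$. It is thus congruent to $b$ or $c$ modulo squares. The eight coefficients represent the eight distinct classes of monomials modulo squares, so no cancellation between the summands is possible.

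The generic fibre is therefore an octonion division algebra over $k(x,y,z)$. It plays for $G_2$ the part that the Weyl algebra plays for $\mathbf{PGL}_2$.

## References

[AHW] A. Asok, M. Hoyois and M. Wendt, *Affine representability results in $\mathbb A^1$-homotopy theory II: principal bundles and homogeneous spaces*, Geom. Topol. **22** (2018), 1181–1225.

[Bbk] N. Bourbaki, *Groupes et algèbres de Lie, Ch. 4, 5 et 6*, Hermann, 1968.

[BS] A. Borel and T. A. Springer, *Rationality properties of linear algebraic groups II*, Tôhoku Math. J. **20** (1968), 443–497.

[CGP] B. Conrad, O. Gabber and G. Prasad, *Pseudo-reductive groups*, 2nd edition, Cambridge University Press, 2015.

[CTO] J.-L. Colliot-Thélène and M. Ojanguren, *Espaces principaux homogènes localement triviaux*, Publ. Math. IHÉS **75** (1992), 97–122.

[DCG] C. De Clercq and S. Garibaldi, *On the Tits $p$-indexes of semisimple algebraic groups*, arXiv:1511.02538.

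[dJHS] A. J. de Jong, X. He and J. M. Starr, *Families of rationally simply connected varieties over surfaces and torsors for semisimple groups*, Publ. Math. IHÉS **114** (2011), 1–85.

[Gll] P. Gille, *Torseurs sur la droite affine*, Transform. Groups **7** (2002), 231–245; erratum, **10** (2005), 267–269.

[GP] P. Gille and A. Pianzola, *Torsors, reductive group schemes and extended affine Lie algebras*, Mem. Amer. Math. Soc. **226** (2013).

[GPR] S. Garibaldi, H. P. Petersson and M. L. Racine, *Albert algebras over commutative rings*, Cambridge University Press, 2024.

[GQ] P. Gille and A. Quéguiner-Mathieu, *Exemples de groupes semi-simples simplement connexes anisotropes contenant un sous-groupe unipotent*, Pure Appl. Math. Q. **9** (2013).

[KOS] M.-A. Knus, M. Ojanguren and D. J. Saltman, *On Brauer groups in characteristic $p$*, Lecture Notes in Math. **549**, Springer, 1976, 25–49.

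[Ofk] D. Ofek, *Reduction of structure to parabolic subgroups*, arXiv:2203.03848.

[PR] L. Pirio and F. Russo, *The XJC-correspondence*, J. Reine Angew. Math. **716** (2016), 229–250.

[Rgn1] M. S. Raghunathan, *Principal bundles on affine space*, in *C. P. Ramanujam — a tribute*, Springer, 1978, 187–206.

[Rgn2] M. S. Raghunathan, *Principal bundles on affine space and bundles on the projective line*, Math. Ann. **285** (1989), 309–332.

[RR] M. S. Raghunathan and A. Ramanathan, *Principal bundles on the affine line*, Proc. Indian Acad. Sci. Math. Sci. **93** (1984), 137–145.

[RY] Z. Reichstein and B. Youssin, *Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties* (with an appendix by J. Kollár and E. Szabó), Canad. J. Math. **52** (2000), 1018–1056.

[SGA3] M. Demazure and A. Grothendieck, *Schémas en groupes*, Lecture Notes in Math. **151–153**, Springer, 1970.

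[Srr] J.-P. Serre, *Cohomologie galoisienne: progrès et problèmes*, Séminaire Bourbaki, Exp. 783, Astérisque **227** (1995), 229–257.

[Stb1] R. Steinberg, *Regular elements of semisimple algebraic groups*, Publ. Math. IHÉS **25** (1965), 49–80.

[Stb2] R. Steinberg, *Torsion in reductive groups*, Adv. Math. **15** (1975), 63–92.
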